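\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Adjoint sheaves of polarized varieties without the Gorenstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14M25, 14N30.}
\keywords{adjoint sheaves, global generation, toric varieties, rational singularities, varieties of minimal degree}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tM}{\widetilde M}

\newtheorem{ithm}{Theorem}[section]
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
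\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujino and Sato proved that, for an ample Cartier divisor $D$ on a Gorenstein projective toric $n$-fold, $|K_X+(n-1)D|$ is free as soon as it is non-empty. We settle the question for all projective toric varieties: the sheaf $\cO_X(K_X+(n-1)D)$ is globally generated as soon as it is pseudo-effective, except for two explicit families, where it is not. More generally, we determine the base locus of this sheaf when $X$ has rational singularities and $D$ is ample and free, apart from irregular surfaces and threefolds of degree at most four. For very ample $D$ there are no exceptions.
\end{abstract}

\maketitle
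\tableofcontents

\section{Introduction}

Let $D$ be an ample Cartier divisor on a projective toric $n$-fold $X$. By a theorem of Fujino and Sato \cite[Theorem 1.1]{FS}, if $X$ is $\QQ$-Gorenstein and $K_X+(n-1)D$ is pseudo-effective, then it is nef, and hence free if $X$ is Gorenstein. Our first result describes the base locus when $X$ need not be toric and $K_X$ need not be $\QQ$-Cartier. A \emph{base point} of a sheaf is a point at which it is not generated by global sections.

\begin{ithm}[Proposition \ref{nonvan} and Theorem \ref{main}]\label{i-main}
Let $X$ be a complex projective $n$-fold with rational singularities, $n\geq2$. Let $D$ be an ample Cartier divisor such that $|D|$ is free, and let $\varphi:X\to W\subset\PP^r$ be the morphism onto its image given by $|D|$. Put $\Delta(X,D)=n+D^n-h^0(X,D)$.
\begin{enumerate}
\item $K_X+(n-1)D$ is pseudo-effective if and only if $\cO_X(K_X+(n-1)D)$ has a nonzero global section.
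\end{enumerate}
Suppose that these conditions hold. If $n\leq3$, suppose also that $D^n\geq5$ or $H^1(X,\cO_X)=0$.
\begin{enumerate}\setcounter{enumi}{1}
\item A point $x$ is a base point of $\cO_X(K_X+(n-1)D)$ if and only if $r>n$ and the scheme $\varphi^{-1}(\varphi(x))$ has length $\Delta(X,D)+1$.
\item If $x$ is a base point, then $W$ is a variety of minimal degree $r-n+1\geq2$ and a cone with vertex $\varphi(x)$. Moreover, $\deg\varphi\geq2$ and $x$ is the only point over $\varphi(x)$.
\end{enumerate}
\end{ithm}

No fiber of $\varphi$ has length greater than $\Delta(X,D)+1$, so (2) is an extremal condition. For very ample divisors we get a statement with no side condition.

\begin{icor}[Corollary \ref{veryample}]\label{i-va}
Let $X$ be a complex projective $n$-fold with rational singularities, $n\geq2$, and let $D$ be very ample. Then $K_X+(n-1)D$ is pseudo-effective if and only if $\cO_X(K_X+(n-1)D)$ is globally generated.
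\end{icor}

Every polarized complex toric variety has rational singularities, free $|D|$, and $H^1(X,\cO_X)=0$. In the toric case we list all pairs with base points. We can also replace $(n-1)D$ by any divisor of degree at least $n-1$ on curves.

\begin{ithm}[Propositions \ref{toricred}, \ref{exceptional} and Theorem \ref{toricmain}]\label{i-toric}
Let $X$ be any projective toric $n$-fold over an algebraically closed field, $n\geq2$. Let $L$ be a Cartier divisor with $L\cdot C\geq n-1$ for every torus invariant curve $C$. Then $K_X+L$ is pseudo-effective if and only if $H^0(X,\cO_X(K_X+L))\neq0$. When $K_X$ is $\QQ$-Cartier, this is also equivalent to the nefness of $K_X+L$.

If these conditions hold, then $\cO_X(K_X+L)$ is globally generated, unless $L\sim(n-1)D$ and the polytope $P$ of $D$ is one of the following.
\begin{itemize}
\item[(I)] Let $n=k+s$ with $k\geq2$, $s\geq1$, and let $e_1,\dots,e_k,f_1,\dots,f_s$ be a basis of the lattice. Let $v=a_1e_1+\dots+a_{k-1}e_{k-1}+be_k$ be a primitive vector with $b\geq2$, and let $h_1,\dots,h_s$ be positive integers with $\sum h_i\geq2$. Then
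\[
P=\conv\bigl(\Phi\cup\{f_i,\ f_i+h_iv\}_{1\leq i\leq s}\bigr),\quad \Phi=\conv(0,e_1,\dots,e_{k-1}).
\]
\item[(II)] Let $c$ be an integer with $2\leq c\leq n/2$. Then $P=\conv(e_0,\dots,e_n)$ and $\Phi=\conv(e_2,\dots,e_n)$, with respect to the lattice
\[
\ZZ e_0+\dots+\ZZ e_n+\ZZ\,\frac{e_0+e_1}{2}+\ZZ\,\frac{e_1+\dots+e_{2c}}{2}\subset\RR^{n+1}.
\]
\end{itemize}
For each of these polytopes, $\cO_X(K_X+L)$ has nonzero sections, and its base locus is the projective space corresponding to the face $\Phi$.
\end{ithm}

In particular, the freeness statement of \cite{FS} does not extend verbatim even to $\QQ$-factorial toric threefolds (Example \ref{threefold}). The assertion on nefness in Theorem \ref{i-toric} is a direct consequence of the length estimate of \cite{FS}; the other assertions do not use that estimate.

For smooth $X$, Corollary \ref{i-va} is the theorem of Sommese \cite{So} and Van de Ven \cite{VdV}. For its extensions to Gorenstein varieties, see \cite{AS} and \cite[Chapter 9]{BS}, and for the Gorenstein toric case see also \cite{OZ}. Theorem \ref{i-main} (1) is close to known non-vanishing results (see \cite{BS} and \cite{Ho}); the new points are (2) and (3). For arbitrary toric varieties, \cite[Theorem 1.5]{FS} gives the global generation of $\cO_X(K_X+(n+1)D)$. Bruns and Hibi \cite{BH} bound the degrees of the generators of the canonical module of a lattice polytope with an interior lattice point. Their bound yields the global generation of $\cO_X(K_X+(n-1)D)$ under the stronger assumption $H^0(X,\cO_X(K_X+D))\ne0$. The appearance of varieties of minimal degree parallels Green's $K_{p,1}$ theorem \cite{Gr}, and our exceptions are akin to the non-level rings of Higashitani and Yanagawa \cite{HY}.

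The side condition in Theorem \ref{i-main} cannot be dropped for surfaces (Example \ref{symm}). For $n\geq3$ it excludes only irregular threefolds with $D^3=4$, which we leave undecided.

Section \ref{s2} prepares lemmas on curve sections and on finite covers of $\PP^n$. Section \ref{s3} proves Theorem \ref{i-main} and Corollary \ref{i-va}. Section \ref{s4} proves Theorem \ref{i-toric} by combining Theorem \ref{i-main} with a study of lattice points in cones. In Sections \ref{s2} and \ref{s3} the ground field is $\CC$.

\section{Preliminaries}\label{s2}

\subsection{Notation}

\begin{say}
A Weil divisor $G$ on a normal projective variety is \emph{pseudo-effective} if, for an ample Cartier divisor $H$ and every rational $\varepsilon>0$, the divisor $G+\varepsilon H$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. This does not depend on $H$, and it is the usual notion when $G$ is $\QQ$-Cartier. We write $\Bs\mathcal A$ for the closed set of base points of a coherent sheaf $\mathcal A$.

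A nondegenerate $n$-fold $W\subset\PP^r$ has \emph{minimal degree} if $\deg W=r-n+1$. Its homogeneous coordinate ring is then normal and Cohen--Macaulay, and its general curve section is a rational normal curve (see \cite{EH}).
\end{say}

\begin{say}\label{setting}
Until the end of Section \ref{s3}, $X$ is a projective $n$-fold with rational singularities, $n\geq2$, and $D$ is ample and free. We put $V=H^0(X,D)$, $\dim V=r+1$, $\omega_X=\cO_X(K_X)$, and $\mathcal A(j)=\mathcal A\otimes\cO_X(jD)$. The variety $X$ is normal and Cohen--Macaulay. Kawamata--Viehweg vanishing on a resolution gives
\begin{equation}\label{KV}
H^p(X,\cO_X(-j))=0\qquad(p<\dim X,\ j\geq1).
\end{equation}
Since $X$ is normal, $\Pic^0(X)$ is an abelian variety. Let $\alpha:X\to A$ be the Albanese morphism to its dual. It induces an isomorphism $H^1(A,\cO_A)\simeq H^1(X,\cO_X)$.
\end{say}

\subsection{Curve sections}

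\begin{say}\label{cut}
Let $U\subset V$ be a subspace whose base locus is finite or empty, and let $t_1,\dots,t_n\in U$ be general. We put
\[
X_i=\{t_1=\dots=t_{n-i}=0\},\qquad S=X_2,\quad C=X_1,\quad Z=X_0.
\]
Each $X_i$ is Cohen--Macaulay of pure dimension $i$, and $\omega_{X_i}\simeq\omega_X(n-i)|_{X_i}$. By Bertini's theorem and Serre's criterion, $S$ is normal and $C$ is reduced. The scheme $Z$ has length $D^n$. Let $C^\nu$ be the normalization of $C$.
\end{say}

\begin{lem}\label{restrict}
In the situation of \ref{cut}, the following hold.
\begin{enumerate}
\item $H^0(\cO_{X_i})=\CC$ for $i\geq1$. For $i\geq0$, the kernel of $V\to H^0(\cO_{X_i}(1))$ is spanned by $t_1,\dots,t_{n-i}$.
\item $H^0(\omega_X(n-1))\to H^0(\omega_S(1))$ is surjective. The image of $H^0(\omega_X(n-1))$ in $H^0(\omega_C)$ is the annihilator of the image of $H^1(\cO_X)\to H^1(\cO_C)$.
\item $H^1(\cO_X)\to H^1(\cO_{C^\nu})$ is injective.
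\end{enumerate}
\end{lem}

\begin{proof}
We use the sequences $0\to\cO_{X_i}(-1)\to\cO_{X_i}\to\cO_{X_{i-1}}\to0$. By descending induction, every $X_i$ satisfies \eqref{KV}. This gives (1). It also shows that $H^1(\cO_X)\to H^1(\cO_S)$ is bijective and that $H^1(\cO_S)\to H^1(\cO_C)$ is injective.

By duality, $H^1(\omega_{X_i}(i-2))=0$ for $i\geq3$, which gives the surjectivity in (2). In the exact sequence $H^0(\omega_S(1))\to H^0(\omega_C)\to H^1(\omega_S)$, the last map is dual to $H^1(\cO_S)\to H^1(\cO_C)$. This proves (2).

The map $\Pic^0(X)\to\Pic^0(C)$ is injective on Lie algebras, so it has finite kernel. The kernel of $\Pic^0(C)\to\Pic^0(C^\nu)$ is affine. Thus the kernel of $\Pic^0(X)\to\Pic^0(C^\nu)$ is proper and affine, hence finite. In characteristic zero this implies (3).
\end{proof}

The next lemma is a standard use of duality on curves (compare \cite{CFHR}). We write $\fm_x$ for the ideal sheaf of a point $x$.

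\begin{lem}\label{dual}
Let $C$ be a connected reduced projective curve and let $x\in C$. The rule $\cG=\mathcal Hom(\ker\lambda,\omega_C)$ is a bijection between surjections $\lambda:\omega_C\to\CC(x)$, up to scalars, and sheaves of rational functions $\cG\supset\cO_C$ with $\cG/\cO_C\simeq\CC(x)$. Let $\xi\in H^1(\cO_C)$ be the coboundary of a generator of $\cG/\cO_C$.
\begin{enumerate}
\item Up to a nonzero scalar, $\xi$ is the functional that $\lambda$ induces on $H^0(\omega_C)$. It vanishes if and only if $h^0(\cG)=2$.
\item If $C$ is singular at $x$, then $\fm_x\cG\subset\fm_x$, and the local sections of $\cG$ are regular on $C^\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\mathcal Hom(-,\omega_C)$ is a duality on torsion-free sheaves, and $\mathcal Ext^1(\CC(x),\omega_C)\simeq\CC(x)$. This gives the bijection, and (1) follows from the functoriality of Serre duality.

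We always have $\fm_x\cG\subset\cO_C$. If $\fm_x\cG\not\subset\fm_x$, then $\fm_x$ is invertible and $C$ is smooth at $x$. Otherwise $\cG$ preserves the faithful coherent module $\fm_x$, so it is integral over $\cO_C$.
\end{proof}

\subsection{Finite covers of projective space}

Choose $t_0\in V$ which vanishes at no point of $Z$. Then $\pi=(t_0:\dots:t_n):X\to\PP^n$ is finite and flat, and $Z$ is the fiber over $p=(1:0:\dots:0)$. The trace map and duality give
\[
\pi_*\cO_X(1)=\cO_{\PP^n}(1)\oplus\cF^\vee,\qquad \pi_*\omega_X(n)=\cO_{\PP^n}(-1)\oplus\cF
\]
for a vector bundle $\cF$ of rank $D^n-1$. For smooth $X$, the following lemma is due to Lazarsfeld \cite{La1}.

\begin{lem}\label{laz}
The bundle $\cF$ is globally generated. If $D^n\leq n$, then $H^1(X,\cO_X)=0$.
\end{lem}

\begin{proof}
For $0<i<n$ we have $H^i(\cF(-i))\subset H^i(\omega_X(n-i))=0$. Also $H^n(\cF(-n))=0$, since $h^n(\omega_X)=1=h^n(\cO_{\PP^n}(-n-1))$. So $\cF$ is $0$-regular, hence globally generated, and $\cF(1)$ is ample.

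By Le Potier's theorem \cite[Theorem 7.3.5]{La2}, $H^i(\omega_{\PP^n}\otimes\cF(1))=0$ for $i\geq\operatorname{rank}\cF$. If $D^n\leq n$, we get $H^{n-1}(\omega_X)=H^{n-1}(\cF(-n))=0$, and we conclude by duality.
\end{proof}

\section{Adjoint sheaves of ample and free divisors}\label{s3}

We keep the notation of \ref{setting}.

\subsection{Non-vanishing}

\begin{prop}\label{nonvan}
$K_X+(n-1)D$ is pseudo-effective if and only if $H^0(\omega_X(n-1))\neq0$.
\end{prop}

\begin{proof}
A nonzero section gives pseudo-effectivity. Suppose that $H^0(\omega_X(n-1))=0$, and apply \ref{cut} with $U=V$. Then $C$ is a smooth irreducible curve in the smooth locus of $X$. By Lemma \ref{restrict}, $H^0(\omega_S(1))=0$ and $g(C)=q$, where $q=h^1(\cO_X)$. If $q=0$, then $(K_X+(n-1)D)\cdot C=-2$.

Let $q>0$. Then $\alpha|_S$ is not constant. A resolution of $S$ has no nonzero $2$-form, so $\alpha(S)$ is a curve. Let $\beta:S\to B$ be the Stein factorization. The injection $H^1(\cO_X)\to H^1(\cO_C)$ factors through $H^1(\cO_B)$. Thus $g(B)\geq g(C)\geq1$, and $C\to B$ is \'etale by the Hurwitz formula. The surface $S\times_BC$ is normal and connected, so its ample divisor $C\times_BC$ is connected. Hence $C\to B$ is an isomorphism. A general fiber $F$ of $\beta$ therefore has $D\cdot F=1$. It is a smooth rational curve in the smooth locus of $X$, and
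\[
(K_X+(n-1)D)\cdot F=(K_S+D|_S)\cdot F=-1.
\]

In both cases the curve, $C$ or $F$, can be chosen not to lie in any given divisor. So $K_X+(n-1+\varepsilon)D$ is not $\QQ$-linearly equivalent to an effective divisor when $0<\varepsilon<1/D^n$.
\end{proof}

\subsection{Description of the base points}

By Lemma \ref{laz}, the second assumption of the next theorem always holds when $n\geq4$.

\begin{thm}\label{main}
Assume that $H^0(\omega_X(n-1))\neq0$. Assume also that $D^n\geq5$ or $H^1(\cO_X)=0$. Let $x\in X$ and $w=\varphi(x)$. Then $x\in\Bs\omega_X(n-1)$ if and only if $r>n$ and $\varphi^{-1}(w)$ has length $\Delta(X,D)+1$. In this case, $W$ is a cone with vertex $w$ of minimal degree $\geq2$, $\deg\varphi\geq2$, and $\varphi^{-1}(w)$ is supported at $x$.
\end{thm}

The idea is that a base point disconnects the general curve section through it. The resulting locally constant function then acts on the sections of $D$ which vanish at the point.

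\begin{proof}
Step \ref{st1} fixes the notation. Steps \ref{st2}--\ref{st5} analyze a base point, and Step \ref{st6} proves the converse.

\begin{step}\label{st1}
Let $V_x\subset V$ be the $r$-dimensional space of sections vanishing at $x$. Its base scheme is the finite scheme $\varphi^{-1}(w)$. We apply \ref{cut} with $U=V_x$, and we trivialize $\cO_X(D)$ near $Z$ by $t_0$. Since $\Bs\omega_X(n-1)$ is a proper closed subset of $X$, we may assume that
\begin{equation}\label{generic}
C\cap\Bs\omega_X(n-1)\ \text{is finite},\qquad Z\cap\Bs\omega_X(n-1)\subset\varphi^{-1}(w).
\end{equation}
The ideal of $\varphi^{-1}(w)$ in $\cO_Z$ is generated by $V_x|_Z$, which has dimension $r-n$ by Lemma \ref{restrict} (1). Therefore
\begin{equation}\label{length}
\operatorname{length}\varphi^{-1}(w)\leq D^n-(r-n)=\Delta(X,D)+1,
\end{equation}
with equality if and only if the vector space $V_x|_Z$ is an ideal of $\cO_Z$.

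In Steps \ref{st2}--\ref{st5}, $x$ is a base point. We fix, independently of the $t_i$, a surjection $\lambda:\omega_X(n-1)\to\CC(x)$ which kills all global sections. It factors through $\omega_C$. Let $\cG$ and $\xi$ be given by Lemma \ref{dual}. By Lemma \ref{restrict} (2),
\begin{equation}\label{eta}
\xi=\eta|_C\quad\text{for some }\eta\in H^1(X,\cO_X).
\end{equation}
\end{step}

\begin{step}\label{st2}
We show that $C$ is singular at $x$. Suppose not. Then $S$ is smooth at $x$, and $\cG=\cO_C(x)$.

Assume first that $\xi=0$. A nonconstant section of $\cO_C(x)$ defines a morphism $C\to\PP^1$, of degree one on the component $C_0$ through $x$ and constant on the other components. For general $y\in C_0$ we get $\cO_C(y)\simeq\cO_C(x)$. By Lemma \ref{dual} (1), all sections of $\omega_C$ vanish at $y$. This contradicts \eqref{generic}.

So $\xi\neq0$. Then $H^1(\cO_X)\neq0$, and hence $D^n\geq5$. Let $\mu:S'\to S$ be the minimal resolution and put $D'=\mu^*(D|_S)$. By Lemma \ref{restrict} (2), all sections of $\omega_S(1)$ vanish at $x$, so $x$ is a base point of $|K_{S'}+D'|$. Since $D'$ is nef and $D'^2\geq5$, Reider's theorem \cite[Theorem 1]{Re} gives an effective divisor $E$ through $x$ with
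\[
(D'\cdot E,\ E^2)=(0,-1)\quad\text{or}\quad(1,0).
\]
Every curve through $x$ has positive degree, so the second case occurs. Thus $\Gamma=\mu_*E$ is an integral curve with $D\cdot\Gamma=1$. It is rational, so $\alpha\circ\mu$ contracts all components of $E$.

The map $\alpha|_S$ is not constant, by Lemma \ref{restrict} (3). Since $E^2=0$, the Hodge index theorem shows that $\alpha(S)$ is a curve. Let $\beta:S\to B$ be the Stein factorization. By Zariski's lemma, $E$ is a rational combination of fibers of $\beta\circ\mu$. Hence the fiber of $\beta$ through $x$ is $m\Gamma$ for some $m\geq1$, and a general fiber $F$ has $D\cdot F=m$.

If $m=1$, then $(K_S+D|_S)\cdot F=-1$, so $H^0(\omega_S(1))=0$, contrary to \eqref{generic}. If $m\geq2$, then $d\beta$ vanishes at $x$. So, for every $\theta\in H^0(\omega_B)$, the form $\beta^*\theta\in H^0(\omega_{C^\nu})\subset H^0(\omega_C)$ vanishes at $x$. Since $\eta$ comes from $A$, we have $\xi=\beta^*\eta'$ with $\eta'\in H^1(\cO_B)$. The degree of $C\to B$ is $m$, so
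\[
0=\langle\xi,\beta^*\theta\rangle=m\langle\eta',\theta\rangle
\]
for all $\theta$. Hence $\eta'=0$ and $\xi=0$, a contradiction.
\end{step}

\begin{step}\label{st3}
We show that $W$ is a cone with vertex $w$.

By Step \ref{st2} and Lemma \ref{dual} (2), $\xi$ maps to zero in $H^1(\cO_{C^\nu})$. By \eqref{eta} and Lemma \ref{restrict} (3), $\xi=0$. Therefore $H^0(\cG)=\CC\oplus\CC f$. The function $f$ is nonconstant, is regular on $C\setminus\{x\}$, and satisfies
\begin{equation}\label{fm}
f\,\fm_x\subset\fm_x\subset\cO_C.
\end{equation}
It is regular on $C^\nu$, so it is constant on each irreducible component of $C$. In particular, $C$ is reducible.

Let $W'\subset\PP^{r-1}$ be the image of $W$ under the projection from $w$. If $\dim W'=n$, then $C$ is irreducible by Bertini's theorem. So $\dim W'=n-1$, and $W$ is the cone over $W'$ with vertex $w$. Put $e=\deg W=\deg W'$. Then $\varphi(C)$ is a union of $e$ distinct lines $\ell_1,\dots,\ell_e$ through $w$.
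\end{step}

\begin{step}\label{st4}
We show that $f\cdot V_x|_C\subset V_x|_C$.

Let $I\subset\cO_Z$ be the annihilator of the kernel of $\lambda:\omega_X(n-1)|_Z\to\CC(x)$. It depends only on $Z$ and $\lambda$. A local function $h$ on $C$ maps into $I$ if and only if $h\cdot\ker(\lambda|_{\omega_C})\subset t_n\omega_C$, that is, $h/t_n\in\cG$. So $I$ is one-dimensional, and it is spanned by the restriction $a$ of $t_nf\in H^0(\cO_C(1))$ to $Z$.

We may replace $t_1,\dots,t_n$ by a general basis of their span. This leaves $Z$ and $I$ unchanged, and replaces $C$ by $\pi^{-1}(\ell)$ for a general line $\ell\subset\PP^n$ through $p$. Consequently
\[
a\in H^0(\cO_Z(1))=(\cO_{\PP^n}(1)\oplus\cF^\vee)|_p
\]
extends to a section over each such line. By Lemma \ref{laz}, $\cF^\vee$ is a subbundle of a trivial bundle $\cO_{\PP^n}^{\oplus N}$. A section of $\cF^\vee|_\ell$ is thus a constant vector in $\CC^N$. So the second component of $a$, as a vector in $\CC^N$, lies in the fiber of $\cF^\vee$ at a general point, and hence at every point. It therefore extends to a global section of $\cF^\vee$. The first component extends as well, so $a=\widetilde a|_Z$ for some $\widetilde a\in V$.

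Now $\widetilde a|_C-t_nf$ vanishes on $Z$, so it is a constant multiple of $t_n$. Thus $t_nf\in V|_C$, and $t_nf$ vanishes at $x$ by \eqref{fm}. For fixed general $t_1,\dots,t_{n-1}$, this holds for general $t_n\in V_x$. The claim follows by linearity.
\end{step}

\begin{step}\label{st5}
We now obtain the stated properties of a base point.

A ratio of two linear forms vanishing at $w$ is constant on each $\ell_i$. So
\[
R=t_n^{-1}\cdot V_x|_C
\]
is a subspace of $\CC^e$ of dimension $r-n+1$ which contains $1$. By Step \ref{st4}, $R$ is stable under multiplication by $f$. In particular $f=(f_1,\dots,f_e)\in R$. Since $f$ is nonconstant, $e\geq2$, and so $r>n$.

We claim that the $f_i$ are pairwise distinct. This is the usual uniform position argument. Consider the triples $(T,y,y')$, where $y,y'\in W'$ are distinct points and $T\subset V_x$ is an $(n-1)$-dimensional subspace vanishing at both. They form a Grassmann bundle over an open subset of $W'\times W'$, hence an irreducible variety. This variety is generically finite over the Grassmannian of all $T$. For general $T=\langle t_1,\dots,t_{n-1}\rangle$, the space $H^0(\cG)=\CC\oplus\CC f$ is determined algebraically by $T$ and the fixed map $\lambda$. So the triples for which $f$ has the same value on the lines over $y$ and $y'$ form a constructible set. If this set dominated the Grassmannian, it would be dense, and $f$ would be constant for general $T$. This proves the claim.

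It follows that $R\supset\CC[f]=\CC^e$. Hence $e=r-n+1$, so $W$ has minimal degree, and $V_x|_C=\CC[f]\,t_n$. By \eqref{fm}, $\fm_x$ annihilates $V_x|_Z$. So $V_x|_Z$ is an ideal, and equality holds in \eqref{length}.

Since $W$ is normal, the going-down theorem shows that each $\ell_i$ is the image of a component of $C$ through any given point of $\varphi^{-1}(w)$. As $f_1\neq f_2$, the function $f$ is not regular at such a point. So $x$ is the only point over $w$. Finally, if $\deg\varphi=1$, then $X\simeq W$. All sections of $\omega_X(n-1)$ then vanish on a general curve section of $W$, which is smooth and rational. This is absurd, so $\deg\varphi\geq2$.
\end{step}

\begin{step}\label{st6}
Conversely, assume that $r>n$ and that equality holds in \eqref{length}. Then $V_x|_Z$ is a nonzero ideal of $\cO_Z$. So there are $a\in V_x$ and $y\in Z$ such that $a|_Z\neq0$ and $\fm_y\cdot a|_Z=0$. The sheaf $\cG=\cO_C+\cO_C\cdot(a/t_n)$ satisfies $\cG/\cO_C\simeq\CC(y)$ and $h^0(\cG)=2$. By Lemma \ref{dual}, $y$ is a base point of $\omega_C$, and hence of $\omega_X(n-1)$. By \eqref{generic}, $\varphi(y)=w$. Step \ref{st5}, applied to $y$, shows that $y$ is the only point over $w$. Thus $x=y$ is a base point.
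\end{step}
This finishes the proof.
\end{proof}

\begin{cor}\label{veryample}
If $D$ is very ample, then $K_X+(n-1)D$ is pseudo-effective if and only if $\omega_X(n-1)$ is globally generated.
\end{cor}

\begin{proof}
By Proposition \ref{nonvan}, we may assume that $H^0(\omega_X(n-1))\neq0$. Since $\deg\varphi=1$, Theorem \ref{main} gives global generation unless $D^n\leq4$ and $H^1(\cO_X)\neq0$. In that case $X\subset\PP^r$ is neither $\PP^n$ nor a hypersurface. Its general curve section $C$ is then a nondegenerate curve of degree at most $4$ in a projective space of dimension at least $3$, so $g(C)\leq1$. By Lemma \ref{restrict} (2) and (3), all sections of $\omega_X(n-1)$ vanish on $C$, a contradiction.
\end{proof}

\subsection{Examples}

The base points of Theorem \ref{main} can occur on smooth varieties.

\begin{ex}
Let $X$ be a smooth del Pezzo surface of degree one and let $D=-2K_X$. Then $\varphi$ is a double cover of a quadric cone and $\Delta(X,D)=2$. The system $|K_X+D|=|-K_X|$ has one base point $x$. It lies over the vertex, and the fiber through it is defined by $\fm_x^2$, which has colength $3$.
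\end{ex}

The second assumption of Theorem \ref{main} is needed for surfaces.

\begin{ex}\label{symm}
Let $B\to\PP^1$ be a double cover with $g(B)\geq1$, given by a pencil $|H|$. Let $X$ be the symmetric square of $B$, and let $D$ be the pull-back of a line by the induced map $X\to\PP^2$. Then $D^2=4$ and $r=2$. We have
\[
H^0(X,K_X+D)=\textstyle\bigwedge^2H^0(B,K_B+H)\neq0.
\]
Each member of $|H|$ imposes only one condition on $|K_B+H|$. So the curve $|H|\subset X$ consists of base points, although $r=n$.
\end{ex}

\section{Toric varieties}\label{s4}

Let $X$ be a projective toric $n$-fold with character lattice $M$, $n\geq2$. Let $L$ be a Cartier divisor with $L\cdot C\geq n-1$ for all invariant curves $C$. Then $L$ is ample, and every edge of its polytope $Q\subset M_\RR$ has lattice length at least $n-1$.

We use the following standard facts (see \cite{CLS}). The space $H^0(X,\cO_X(K_X+L))$ has a monomial basis indexed by $\Int Q\cap M$. If a vertex of $Q$ is placed at the origin and $\sigma=\RR_{\geq0}Q$, then the sections over the corresponding affine chart have a monomial basis indexed by $\Int\sigma\cap M$. The base locus is closed and torus invariant, so it contains a fixed point if it is non-empty. Thus our assertions depend only on $Q$, and we may work over $\CC$.

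\subsection{Interior lattice points of cones}

Let $\sigma\subset M_\RR$ be a strongly convex rational polyhedral cone of full dimension. We call $m\in\Int\sigma\cap M$ \emph{minimal} if $m-c\notin\Int\sigma$ for every nonzero $c\in\sigma\cap M$. The minimal points give the minimal generators of the canonical module of $\CC[\sigma\cap M]$. The next proof combines a concave weight function, as in Payne \cite{Pa}, with empty simplices, as in \cite{BH}.

\begin{lem}\label{cone}
Let $u$ be a linear function on $M_\RR$ which is at most $1$ on the primitive generator of each ray of $\sigma$. Let $m$ be a minimal point with $u(m)\geq n-1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\sigma$ is generated by a basis $v_1,\dots,v_n$ of $M$, $m=\sum v_i$, and $u\geq0$ on $\sigma$.
\item[(b)] $u\geq1$ on $(\sigma\cap M)\setminus\{0\}$, and $m$ is a sum of $n-1$ points of $\sigma\cap M$ on which $u=1$.
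\end{itemize}
\end{lem}

\begin{proof}
The cones over the compact facets of $\conv((\sigma\cap M)\setminus\{0\})$ cover $\sigma$. Let $\psi$ be the positively homogeneous function on $\sigma$ which equals $1$ on these facets. It is concave, and $\psi\geq u$ on the rays of $\sigma$. Hence $\psi\geq u$ on $\sigma$.

Take a compact facet whose cone contains $m$, and triangulate it using all its lattice points. We obtain linearly independent $v_1,\dots,v_n\in M$ on this facet such that $m=\sum\lambda_iv_i$ with $\lambda_i\geq0$, and such that the simplex $\conv(0,v_1,\dots,v_n)$ has no lattice points besides its vertices. If $\lambda_i>1$, then $m-v_i$ and $m$ lie in the relative interior of the same face of $\sigma$, contrary to minimality. So $\lambda_i\leq1$ for all $i$. Moreover, $\sum\lambda_i=\psi(m)\geq n-1$. Therefore the lattice point $\sum(1-\lambda_i)v_i$ lies in the simplex, and it equals $0$ or some $v_j$.

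In the first case $m=\sum v_i$. By minimality, there is no nonzero lattice point $\sum c_iv_i$ with $0\leq c_i<1$, so the $v_i$ form a basis of $M$. Each $m-v_j$ lies on the boundary of $\sigma$. So each facet of $\sum\RR_{\geq0}v_i$ spans a supporting hyperplane of $\sigma$, and $\sigma=\sum\RR_{\geq0}v_i$. Finally, $u(v_j)=u(m)-\sum_{i\neq j}u(v_i)\geq0$. This is (a).

In the second case $m=\sum_{i\neq j}v_i$ and $\psi(m)=n-1\leq u(m)$. The nonnegative concave function $\psi-u$ vanishes at an interior point of $\sigma$, so $\psi=u$. This gives (b).
\end{proof}

\begin{prop}\label{toricred}
\textup{(1)} $K_X+L$ is pseudo-effective if and only if $H^0(X,\cO_X(K_X+L))\neq0$. If $K_X$ is $\QQ$-Cartier, this holds if and only if $K_X+L$ is nef.

\textup{(2)} Assume that $K_X+L$ is pseudo-effective and that $\cO_X(K_X+L)$ has a base point. Then, up to translation, $Q=(n-1)P$ for a lattice polytope $P$. Moreover, the cone $\tau$ over $P\times\{1\}$ has a minimal point, with respect to $M\oplus\ZZ$, which is a sum of $n$ lattice points of $P\times\{1\}$.
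\end{prop}

\begin{proof}
Assume that $K_X+L$ is pseudo-effective and that a fixed point is a base point. Place the corresponding vertex at the origin. Some minimal point $m$ of $\sigma=\RR_{\geq0}Q$ lies outside $\Int Q$. So $Q$ has a facet inequality $u\leq n-1$, with $u$ linear, such that $u(m)\geq n-1$. For each primitive ray generator $v$ of $\sigma$ we have $(n-1)v\in Q$, so $u(v)\leq1$. Thus Lemma \ref{cone} applies.

Suppose that (a) holds. By pseudo-effectivity, for each rational $\varepsilon>0$ the polytope $(1+\varepsilon)Q$ has a point $y$ at lattice distance at least $1$ from all its facets. The facets through $0$ give $y\in m+\sigma$, so $u(y)\geq n-1$. The facet defined by $u$ gives $u(y)\leq(1+\varepsilon)(n-1)-\delta$, with $\delta>0$ independent of $\varepsilon$. This is impossible for small $\varepsilon$.

So (b) holds. Then $P=\sigma\cap\{u\leq1\}$ is the convex hull of $0$ and the primitive ray generators, and $Q=(n-1)P$. All nonzero lattice points of $P$ lie on the facet $u=1$. We have $\tau=\{(y,h)\mid y\in\sigma,\ u(y)\leq h\}$, and $(m,n)\in\Int\tau$ is a sum of $n$ lattice points of $P\times\{1\}$. If $(c,h)\in\tau$ is a lattice point with $(m-c,n-h)\in\Int\tau$, then $c=0$ by the minimality of $m$, and then $h=0$ because $u(m)=n-1$. This proves (2).

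If $K_X+L$ is pseudo-effective and has no nonzero section, the argument above applies at every vertex. For each vertex of $P$, all other lattice points of $P$ then lie on one facet not containing it. So $P$ is a simplex whose only lattice points are its vertices. But then a sum of $n-1$ lattice points of $P$ cannot lie in $\Int\sigma$, contrary to (b). This proves the first equivalence in (1).

Finally, let $K_X$ be $\QQ$-Cartier and let $K_X+L$ be pseudo-effective. An extremal ray on which $K_X+L$ is negative must be of birational type. Every curve is rationally equivalent to a sum of invariant curves, so it has $L$-degree at least $n-1$. The length of the ray is therefore greater than $n-1$. But birational extremal rays of a $\QQ$-Gorenstein toric $n$-fold have length at most $n-1$ by \cite[Theorem 3.2.1]{FS}. Hence $K_X+L$ is nef. The converse is clear.
\end{proof}

\subsection{Classification of the exceptions}

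For a lattice polytope $P$, let $\tau$ be the cone over $P\times\{1\}$ and put $\tM=M\oplus\ZZ$. The last coordinate is called the \emph{height}.

\begin{say}[Polytopes of degree one]\label{BN}
By Batyrev and Nill \cite[Theorem 2.5]{BN}, an $n$-dimensional lattice polytope with Ehrhart series $(1+(e-1)T)/(1-T)^{n+1}$ is a Lawrence prism or an iterated lattice pyramid over twice the standard triangle. In terms of its cone $\tau$ and the lattice $M'$ of rank $n+1$, this says that
\[
\tau=\tau_0\times\RR^k_{\geq0},\qquad M'=M_0\oplus\ZZ^k,\qquad n=s+k,
\]
where the coordinates $x_1,\dots,x_k$ of $\RR^k$ contribute $\sum x_l$ to the height, and $(\tau_0,M_0)$ is one of the following.
\begin{itemize}
\item[(V)] $s=2$, $\tau_0=\RR^3_{\geq0}$, and $M_0\subset\ZZ^3$ consists of the vectors with even coordinate sum. The height is half of this sum.
\item[(L)] $M_0=\ZZ^s\oplus\ZZ$ with coordinates $(y;z)$, and
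\[
\tau_0=\{y_1,\dots,y_s,z,z'\geq0\},\qquad z'=\textstyle\sum h_iy_i-z,
\]
for positive integers $h_i$ with $\sum h_i=e$. The height is $\sum y_i$.
\end{itemize}
\end{say}

\begin{thm}\label{toricmain}
Assume that $K_X+L$ is pseudo-effective and that $\cO_X(K_X+L)$ is not globally generated. Then $L\sim(n-1)D$, where the polytope of $D$ is of type \textup{(I)} or \textup{(II)} in Theorem \ref{i-toric}.
\end{thm}

\begin{proof}
\setcounter{step}{0}
Let $P$ and the minimal point $m\in\Int\tau\cap\tM$ be given by Proposition \ref{toricred} (2), and let $D$ be the divisor of $P$. Let $M'\subset\tM$ be the sublattice generated by the lattice points of $P\times\{1\}$. Then $m\in M'$ has height $n$.

\begin{step}
We show that $(\tau,M')$ is of type (L).

The group $G=\tM/M'$ has order $\deg\varphi$. By Theorem \ref{main}, $G\neq0$ and $W$ has minimal degree $e\geq2$. The homogeneous coordinate ring of $W$ is normal, so it equals $\CC[\tau\cap M']$. Its Hilbert series is $(1+(e-1)T)/(1-T)^{n+1}$. Thus \ref{BN} applies.

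Every point of $\Int\tau_0\cap M_0$ has height at least $s$. Hence $m=(m_0;1,\dots,1)$, where $m_0$ has height $s$. The minimality of $m$ means that
\[
\Pi=\tau\cap(m-\Int\tau)
\]
contains no nonzero point of $\tM$. In case (V), we may assume that $m_0=(2,1,1)$. Then $\Pi=[0,2)\times[0,1)^n$ is a fundamental domain for $M'$, which contradicts $G\neq0$. So we are in case (L). Here $m_0=(1,\dots,1;j)$ with $0<j<e$, and
\[
\Pi=\{0\leq y_i<1,\quad 0\leq z<j,\quad 0\leq z'<e-j,\quad 0\leq x_l<1\}.
\]
\end{step}

\begin{step}
We study the group $G$.

The coordinates of $g\in G$ are defined modulo $\ZZ$. Using fractional parts, put
\[
\kappa(g)=\textstyle\sum h_i\{y_i\}-\{z\}-\{z'\}.
\]
This is an integer with $-1\leq\kappa(g)\leq e-1$. The coset $g$ meets $\Pi$ if and only if $\kappa(g)$ is the sum of an integer in $[0,j-1]$ and an integer in $[0,e-j-1]$, that is, $0\leq\kappa(g)\leq e-2$. Therefore
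\begin{equation}\label{kappa}
\kappa(g)\in\{-1,\ e-1\}\qquad\text{for all }g\neq0.
\end{equation}
In particular, $g$ is determined by $(y;z)$ modulo $\ZZ^{s+1}$.

We have $\kappa(g+g')\leq\kappa(g)+\kappa(g')+2$. Since $e-1>0$, it follows from \eqref{kappa} that
\[
G_-=\{g\mid\kappa(g)=-1\}\cup\{0\}
\]
is closed under addition. So it is a subgroup of the finite group $G$. Next,
\[
\kappa(g)+\kappa(-g)=\sum_{y_i\notin\ZZ}h_i-\epsilon(g),
\]
where $\epsilon(g)\in\{0,1,2\}$ counts the non-integers among $z$ and $z'$. For nonzero $g\in G_-$ the left side is $-2$, so $y\in\ZZ^s$ and $z\notin\ZZ$. For $g\notin G_-$ it is $2e-2$, so $e=2$ and $z,z'\in\ZZ$. If elements of both kinds existed, their sum would lie outside $G_-$ and have $z\notin\ZZ$, which is impossible. Hence $G_-=G$ or $G_-=0$.
\end{step}

\begin{step}
We identify $P$ in the two cases.

\begin{case}\label{c1}
Let $G_-=G$. Then $z$ embeds $G$ in $\RR/\ZZ$. So $G$ is cyclic of order $b\geq2$, generated by a vector $q=(0;1/b;x)$. Changing $x$ by an element of $\ZZ^k$, we may assume that $q$ has height zero. Let $p_1,\dots,p_k$, $f_1,\dots,f_s$, and $v$ be the unit vectors of the coordinates $x$, $y$, and $z$. Since $v=bq-\sum bx_lp_l$ with $bx_l\in\ZZ$, the vectors $p_l$, $f_i$, $q$ form a basis of $\tM$.

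The segment from $f_1$ to $f_1+v$ lies in $P\times\{1\}$, all of whose lattice points belong to $M'$. So $v$ is primitive in $\tM$. Since $\sum x_l=0$, this forces $k\geq2$. Take $p_1$ as the origin, and put $e_l=p_{l+1}-p_1$ for $l<k$ and $e_k=q$. Then $P$ is of type (I).
\end{case}

\begin{case}\label{c2}
Let $G_-=0$. Then $e=2$, and $z,z'$ are integral on $\tM$.

If $s=2$, then $y_1+y_2=z+z'$. Exchanging $(y_1,y_2)$ with $(z,z')$ preserves $\tau$, $M'$, and the height. After this exchange $y$ is integral on $\tM$, so $\kappa\leq0$ and we are in Case \ref{c1}.

If $s=1$, then $2y=z+z'$, so $G$ has order two. The polytope $P$ is a simplex with barycentric coordinates $(z/2,z'/2,x)$. In these coordinates,
\[
\tM=\ZZ^{n+1}+\ZZ(\tfrac12,\tfrac12,0)+\ZZ(0,\tfrac12,x),\qquad x\in\{0,\tfrac12\}^{n-1}.
\]
The height $c$ of the last generator is an integer. It is not $1$, because this generator lies in $\tau$ but not in $M'$. So $P$ is of type (II).
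\end{case}
\end{step}
The two cases together prove the theorem.
\end{proof}

\subsection{Examples}

It remains to check that all polytopes on the list are exceptions.

\begin{prop}\label{exceptional}
Let $(X,D)$ be given by a polytope of type \textup{(I)} or \textup{(II)}. Then $H^0(\omega_X(n-1))\neq0$, and $\Bs\omega_X(n-1)$ is the invariant subvariety $X_\Phi\simeq\PP^{\dim\Phi}$ of the face $\Phi$.
\end{prop}

\begin{proof}
Reversing the coordinate changes of Cases \ref{c1} and \ref{c2}, we write $\tau=\tau_0\times\RR^k_{\geq0}$ and $\tM\supset M'=M_0\oplus\ZZ^k$ as in (L). The face $\Phi$ spans $0\times\RR^k$, and $\tM\cap(0\times\RR^k)=\ZZ^k$. The image $\overline M$ of $\tM$ in the first factor is $\ZZ^s\oplus\frac1b\ZZ$ for type (I), and $\{z,z'\in\ZZ\}$ for type (II).

For type (I), there is a point $(1,\dots,1;1/b;x)\in\tM$ with $x\in(0,1]^k$. Since $v$ is primitive, $x\neq(1,\dots,1)$. So this point of $\Int\tau$ has height at most $n-1$. For type (II), the interior point $\sum_{i=0}^ne_i-\frac12\sum_{i=1}^{2c}e_i$ has height $n+1-c\leq n-1$. Adding vertices of $P\times\{1\}$ if necessary, we obtain a nonzero section of $\omega_X(n-1)$.

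The point $m_0=(1,\dots,1;1)\in M_0$ is minimal in $\tau_0$ with respect to $\overline M$. Indeed, for type (I) every nonzero point of $\tau_0\cap\overline M$ has some $y_i\geq1$, and for type (II) the point $m_0$ has $z=z'=1$. So, if $\omega_X(n-1)$ were generated by global sections on the affine chart of $\Phi$, some point of $\Int\tau\cap\tM$ of height $n-1$ would map to $m_0$. But the points of $\Int\tau\cap\tM$ over $m_0$ are $(m_0;x)$ with $x\in\ZZ^k_{>0}$, and they have height at least $n$. Hence the base locus contains the closed orbit of this chart, and so it contains $X_\Phi$.

All lattice points of $P\times\{1\}$ lie in $M'$. For type (I) this holds because $y$ is integral and $v$ is primitive, and for type (II) because $c\geq2$. So $W$ is a cone over a smooth scroll of degree $e\geq2$, and the preimage of its vertex is $X_\Phi$. By Theorem \ref{main}, there are no other base points.
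\end{proof}

\begin{ex}\label{threefold}
The smallest exception is the tetrahedron
\[
P=\conv\{(0,0,0),\ (1,0,0),\ (0,0,1),\ (2,4,1)\},
\]
which defines a $\QQ$-factorial toric threefold $X$ of Picard number one. The interior lattice points of $2P$ are $(1,1,1)$ and $(2,3,1)$, so $h^0(X,\cO_X(K_X+2D))=2$. Along the curve $X_\Phi$, the transversal singularity of $X$ is the cone over a rational normal quartic. Its canonical module needs three generators, so two sections cannot generate $\cO_X(K_X+2D)$ there.
\end{ex}

\end{document}
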